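\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\ccap}{cap}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Reversibility and ergodicity at the tip of an SLE curve\\ from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhan proved that, for $\kappa\in(0,4)$, whole-plane SLE$(\kappa;\kappa+2)$ stopped at a fixed capacity is reversible. He deduced an ergodic theorem for harmonic measure near the tip of chordal and radial SLE$_\kappa$. His proof rests on the symmetry of the backward SLE welding and on the conformal removability of SLE. We give a short proof that uses neither and covers $\kappa\in(0,4]$. The moments of the Laurent coefficients of the Loewner map, conditioned on the preimages of the two ends of the curve, solve a triangular linear differential equation. A commutator identity and the maximum principle show that they are symmetric in the two ends.
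\end{abstract}

\section{Introduction}

For a continuum $K\subset\C$, let $\ccap K$ be the logarithm of its logarithmic capacity. We prove the following three theorems. Whole-plane SLE$(\kappa;\kappa+2)$ is defined in Section~\ref{sec:setup}, and conformal maps may take values in $\widehat\C$.

\begin{theorem}[Reversibility]\label{thm:rev}
Let $\kappa\in(0,4]$, and let $\gamma(t)$, $-\infty\le t\le0$, be a whole-plane SLE$(\kappa;\kappa+2)$ curve stopped at time $0$. Let $\gamma^*$ be the curve $\gamma-\gamma(0)$, traversed backwards and parametrized by capacity. Then $\gamma^*$ has the same law as $\gamma$.
\end{theorem}

\begin{theorem}[The curve seen from its tip]\label{thm:tip}
Let $\kappa\in(0,4]$ and $t_0\in(0,\infty)$. Let $\beta$ be a chordal SLE$_\kappa$ curve in $\HH$ or a radial SLE$_\kappa$ curve in $\D$, parametrized by capacity. There is a random conformal map $V$ on $\HH$, respectively $\D$, with $V(\beta(t_0))=0$, such that, up to a time change, the curve $V(\beta(t_0-t))$, $0\le t\le t_0$,
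\begin{itemize}
\item[(a)] in the chordal case, is an initial segment of a whole-plane SLE$(\kappa;\kappa+2)$ curve;
\item[(b)] in the radial case, has a law absolutely continuous with respect to that of such a segment.
\end{itemize}
\end{theorem}

\begin{theorem}[Ergodicity of the tip]\label{thm:erg}
Let $\kappa,t_0,\beta$ be as in Theorem~\ref{thm:tip}. For $0\le t<t_0$, let $v(t)=\ccap\beta[t,t_0]$, and let $h(t)$ be the harmonic measure from $\infty$ of the left side of $\beta[t,t_0]$ in $\widehat\C\setminus\beta[t,t_0]$. Then for every $f\in C([0,2\pi])$, almost surely,
\[
\lim_{t\uparrow t_0}\frac1{v(t)-v(0)}\int_0^t f(2\pi h(r))\,dv(r)
=\frac{\int_0^{2\pi}f(\theta)\sin(\theta/2)^{2+8/\kappa}\,d\theta}{\int_0^{2\pi}\sin(\theta/2)^{2+8/\kappa}\,d\theta}.
\]
\end{theorem}

\paragraph{Previous results.}
For $\kappa\in(0,4)$ these are the main results of Zhan \cite{Z}: Theorems 5.1, 5.3, 5.4 and 6.6 of the arXiv version. (The factor $2\pi$ appears in his Proposition 6.5 and is omitted by a misprint in his Theorem 6.6.) The difficult one is Theorem~\ref{thm:rev}, and Zhan's is the only proof of it that I know. It has three parts.
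\begin{enumerate}
\item The curve $\gamma$ is realized as a normalized limit of backward radial SLE$(\kappa;-\kappa-6)$ traces.
\item Two such backward processes are coupled so that they induce the same welding. This is the main theorem of Rohde and Zhan \cite{RZ}. It is proved with a theory of conformal transformations of backward Loewner chains and with Zhan's stochastic coupling technique.
\item The welding determines the curve, by the H\"older regularity theorem of Rohde and Schramm \cite{RS} and the removability theorem of Jones and Smirnov \cite{JS}.
\end{enumerate}
The third part is what restricts \cite{Z} to $\kappa<4$. The missing input at $\kappa=4$, removability of SLE$_4$, was later supplied by Kavvadias, Miller and Schoug \cite{KMS}.

\paragraph{What is new.}
The contribution is the proof. Section~\ref{sec:rev} replaces all three parts by one use of It\^o's formula, one commutator computation and the maximum principle. It uses no welding, removability, coupling of two SLEs or Gaussian free field, and no known reversibility theorem for SLE. The case $\kappa=4$ needs no extra work, and the underlying symmetry (Proposition~\ref{prop:sym}) is proved for all $\kappa<8$.

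The order of deduction, from Theorem~\ref{thm:rev} through Theorem~\ref{thm:tip} to Theorem~\ref{thm:erg}, is Zhan's. We give short direct proofs of these steps too. In particular, a comparison of Green's functions replaces the distortion estimates of \cite[Section 6]{Z}. Apart from textbook stochastic calculus \cite{RY}, function theory \cite{P} and Loewner theory \cite{La}, we use only the following fact, which the statements presuppose. For $\kappa\le4$, chordal and radial SLE$_\kappa$ are generated by simple curves that meet the boundary only at their starting points (\cite{RS}, \cite[Chapter 6]{La}).

\paragraph{Origin of the ideas.}
Kyt\"ol\"a and Kemppainen \cite{KK} proposed proving reversibility through moments of Loewner coefficients. In their chordal setting, integrability limits the method to finitely many moments for each $\kappa$. Moments of bounded coefficients are used to identify conformal restriction measures in \cite{CP,BJ,X}, and \cite{BJ,X} deduce reversibility of SLE loops and of chordal SLE in this way. Coefficient moments of whole-plane SLE$_\kappa$ are studied in \cite{DNNZ,Lo}. Lemma~\ref{lem:comm} is a matrix-valued form of Dub\'edat's commutation relation \cite{D}, in the backward setting that underlies \cite{RZ}. The computation in Section~\ref{sec:tip} is a coordinate change of the kind found in \cite{SW,RZ}.

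\section{Whole-plane SLE$(\kappa;\kappa+2)$}\label{sec:setup}

Put $k=\kappa/2$, and define the following functions of $\theta\in(0,2\pi)$:
\[
s=\sin(\theta/2),\qquad c=\cot(\theta/2),\qquad q=1+c^2,\qquad w=s^{2+8/\kappa}.
\]
Let $\mu$ be the probability measure with density proportional to $w$. It is invariant under $\theta\mapsto2\pi-\theta$. The diffusion
\begin{equation}\label{eq:Z}
dZ_t=\sqrt\kappa\,dB_t+(k+2)\,c(Z_t)\,dt
\end{equation}
has generator $k\,w^{-1}\pa_\theta\, w\,\pa_\theta$. Its scale density $1/w$ is not integrable at either endpoint, and its speed density $w$ is integrable. So it never leaves $(0,2\pi)$, and it has a stationary version $(Z_t)_{t\in\R}$ with marginal $\mu$, which is reversible and ergodic. Take $Y_0$ uniform on $[0,2\pi)$ and independent of $Z$, and set
\[
Y_t=Y_0-\int_0^tc(Z_r)\,dr,\qquad X_t=Y_t+Z_t .
\]
We regard $X$ and $Y$ modulo $2\pi$. Then $(X,Y)$ is a stationary Markov process.

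Whole-plane SLE$(\kappa;\kappa+2)$ is the Loewner chain
\begin{equation}\label{eq:loewner}
\pa_tg_t=g_t\,\frac{e^{iX_t}+g_t}{e^{iX_t}-g_t},\qquad \lim_{t\to-\infty}e^tg_t(z)=z .
\end{equation}
Here $g_t$ maps $\widehat\C\setminus K_t$ conformally onto $\D^*=\widehat\C\setminus\overline\D$, with $g_t(z)\sim e^{-t}z$ at $\infty$. The hulls $K_t$ increase, $\ccap K_t=t$, and $\bigcap_tK_t=\{0\}$. We recall two standard facts for $\kappa\le4$.

\paragraph{Relation to radial SLE.}
Fix $t_0>0$, and define a conformal map of $\D$ onto $\widehat\C\setminus K_{-t_0}$ by
\begin{equation}\label{eq:U}
U(z)=g_{-t_0}^{-1}\big(e^{iX_{-t_0}}/z\big).
\end{equation}
The maps $e^{iX_{-t_0}}/(g_{t-t_0}\circ U)$, $0\le t\le t_0$, solve the radial Loewner equation driven by $X_{-t_0}-X_{t-t_0}$. Removing the drift $(k+1)c(Z)$ of $X$ replaces $k+2$ by $1$ in \eqref{eq:Z}. The resulting diffusion has scale density $s^{-4/\kappa}$, so it too never leaves $(0,2\pi)$. By Girsanov's theorem there is therefore an equivalent probability measure $\mathbf Q$ under which these maps form a radial SLE$_\kappa$.

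Since $t_0$ is arbitrary, it follows that $K_t=\gamma[-\infty,t]$, $t\le0$, for a simple curve $\gamma$ with $\gamma(-\infty)=0$. Moreover,
\begin{equation}\label{eq:radial}
\text{under $\mathbf Q$, the curve $U^{-1}(\gamma(t-t_0))$, $0\le t\le t_0$, is a radial SLE$_\kappa$.}
\end{equation}

\paragraph{The two ends.}
The map $g_t^{-1}$ extends continuously to the unit circle $\TT$, and
\begin{equation}\label{eq:ends}
g_t^{-1}(\TT)=K_t,\qquad g_t^{-1}(e^{iX_t})=\gamma(t),\qquad g_t^{-1}(e^{iY_t})=0 .
\end{equation}
For the last identity, note that $e^{iY_t}$ solves the differential equation in \eqref{eq:loewner} and never meets $e^{iX_t}$. So $g_t^{-1}(e^{iY_t})$ does not depend on $t$, and it lies in every $K_t$. By \eqref{eq:ends}, the two sides of $\gamma[-\infty,t]$ have harmonic measures $Z_t/2\pi$ and $1-Z_t/2\pi$ from $\infty$.

\section{Reversibility}\label{sec:rev}

Write
\[
F_t(z)=e^{-t}g_t^{-1}(z)=\sum_{n\ge0}a_n(t)z^{1-n},\qquad a_0=1 .
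\]
The process $(F_t,X_t,Y_t)$ is stationary, and $|a_n|\le1$ for $n\ge2$ by the area theorem. The constant term $a_1$ only translates the hull, and we discard it.

\begin{proposition}\label{prop:sym}
For $0<\kappa<8$, the triples $\big((a_n(0))_{n\ge2},X_0,Y_0\big)$ and $\big((a_n(0))_{n\ge2},Y_0,X_0\big)$ have the same law.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rev} from Proposition~\ref{prop:sym}]
The function $F=F_0-a_1(0)$ is determined by $(a_n(0))_{n\ge2}$. By \eqref{eq:ends},
\[
K_0=F(\TT)-F(e^{iY_0}),\qquad K_0-\gamma(0)=F(\TT)-F(e^{iX_0}).
\]
So these two sets have the same law. Each is a simple arc with one end at $0$. Parametrizing them from that end by capacity gives $\gamma$ and $\gamma^*$.
\end{proof}

The rest of this section proves the proposition.

\subsection{The equation for the moments}

By \eqref{eq:loewner} we have $\pa_tF_t=T(X_t)F_t$, where
\[
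T(x)=p_x(z)\,z\pa_z-1,\qquad p_x(z)=\frac{z+e^{ix}}{z-e^{ix}} .
\]
On Laurent series at $\infty$ this operator acts by
\begin{equation}\label{eq:T}
T(x)z^{1-n}=-n\,z^{1-n}+2(1-n)\sum_{l\ge1}e^{ilx}z^{1-n-l}.
\end{equation}
Fix $N\ge2$. The operator $T(x)$ preserves the constants and the series that are $O(z^{-N})$. It therefore acts on the quotient by these, which has coordinates $a=(a_0,a_2,a_3,\dots,a_N)$. Put
\[
\Phi(t)=a(t)^{\otimes N}\otimes\overline{a(t)}^{\,\otimes N}.
\]
Then $\Phi'(t)=M(X_t)\Phi(t)$, where the matrix $M(x)$ is a sum of $2N$ terms, each acting as $T(x)$ or $\overline{T(x)}$ on one tensor factor.

The components of $\Phi$ are the monomials $\Phi_I=a_{n_1}\cdots a_{n_N}\overline{a_{l_1}\cdots a_{l_N}}$. Since $a_0=1$, every monomial in the $a_n,\overline{a_n}$ with $n\ge2$ occurs once $N$ is large. Define the \emph{degree} $d_I=\sum n_i+\sum l_i$ and the \emph{spin} $j_I=\sum n_i-\sum l_i$. The definitions and \eqref{eq:T} give the following.
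\begin{itemize}
\item[(M1)] The only component of $\Phi$ of degree $0$ is the constant $1$. All others have degree at least $2$.
\item[(M2)] $(M(x)u)_I$ equals $-d_Iu_I$ plus a linear combination of components of $u$ of smaller degree.
\item[(M3)] The entry $M_{IJ}(x)$ is a constant multiple of $e^{i(j_I-j_J)x}$.
\end{itemize}

Let $\Omega=\{(x,y)\in(\R/2\pi\mathbb Z)^2:x\ne y\}$. We view $s,c,q,w$ as functions on $\Omega$ through $\theta=x-y\in(0,2\pi)$. Exchanging $x$ and $y$ changes the sign of $c$ and preserves $s,q,w$. The law of $(X_0,Y_0)$ is proportional to $w\,dx\,dy$, so it is symmetric. Our goal is the symmetry of
\[
m(x,y)=\E[\Phi(0)\mid X_0=x,\ Y_0=y].
\]
Define two operators, which are interchanged when $x$ and $y$ are exchanged:
\begin{align*}
D_1&=A_1+M(x),& A_1&=k\pa_x^2+cP_1,& P_1&=(k+3)\pa_x+\pa_y,\\
D_2&=A_2+M(y),& A_2&=k\pa_y^2-cP_2,& P_2&=\pa_x+(k+3)\pa_y .
\end{align*}

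\begin{lemma}\label{lem:eq}
The function $m$ has a smooth bounded version. It satisfies $D_1m=0$ and $|D_2m|\le C/s$ for some constant $C$.
\end{lemma}

\begin{proof}
The generator of $(X,Y)$ is $L-cR$, where
\[
L=k\pa_x^2+(k+2)c\,\pa_x=k\,w^{-1}\pa_x\,w\,\pa_x,\qquad R=\pa_x+\pa_y .
\]
For $\varphi\in C_c^\infty(\Omega)$, the expectation $\E[\varphi(X_t,Y_t)\Phi(t)]$ does not depend on $t$. So It\^o's formula gives
\[
\int_\Omega\big(m\,(L-cR)\varphi+\varphi\,M(x)m\big)\,w\,dx\,dy=0 .
\]
With respect to $w\,dx\,dy$, the operator $L$ is symmetric. The operator $cR$ is antisymmetric, because $R$ annihilates functions of $\theta$. Since $L+cR=A_1$, we get $D_1m=0$ in the sense of distributions.

Adding a constant $\tau$ to $X$ multiplies $a_n$ by $e^{in\tau}$. So $e^{-ij_IY_0}\Phi_I(0)$ is a function of the process $Z$, which is independent of $Y_0$. Hence $m_I(x,y)=e^{ij_Iy}f_I(\theta)$ with $|f_I|\le1$. By (M3), the equation $D_1m=0$ becomes
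\begin{equation}\label{eq:ode}
k\,w^{-1}(wf_I')'=-ij_I\,c\,f_I-(M(\theta)f)_I .
\end{equation}
This is a linear system of ordinary differential equations with smooth coefficients on $(0,2\pi)$, so $f$ is smooth.

The right side of \eqref{eq:ode} is $O(1/s)$. Multiplying by $w$ and integrating gives $wf_I'=\ell+O(w)$ as $\theta\to0$, for some constant $\ell$. Since $f_I$ is bounded and $1/w$ is not integrable at $0$, we must have $\ell=0$. The same argument applies at $2\pi$. Thus $f'=O(1)$, and then $f''=O(1/s)$ by \eqref{eq:ode}. So the first derivatives of $m$ are bounded and its second derivatives are $O(1/s)$. As $|c|\le1/s$, the bound on $D_2m$ follows.
\end{proof}

\subsection{The commutator}

\begin{lemma}\label{lem:comm}
$[D_1,D_2]=q\,(D_1-D_2)$.
\end{lemma}

\begin{proof}
Expanding the commutator gives
\[
[D_1,D_2]=[A_1,A_2]+[M(x),M(y)]+c\,\big(M'(x)+M'(y)\big).
\]
We have $c'=-q/2$ and $c''=-cc'=qc/2$. The scalar part $[A_1,A_2]$ is the sum of
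\begin{align*}
[k\pa_x^2,-cP_2]&=-k(c''+2c'\pa_x)P_2,\\
[cP_1,k\pa_y^2]&=-k(c''-2c'\pa_y)P_1,\\
[cP_1,-cP_2]&=-(k+2)cc'(P_1+P_2)=(k+2)c''(P_1+P_2).
\end{align*}
Since $\pa_xP_2-\pa_yP_1=\pa_x^2-\pa_y^2$, this sum is
\[
-2kc'(\pa_x^2-\pa_y^2)+2c''(P_1+P_2)=q\,(A_1-A_2).
\]
It remains to show that
\begin{equation}\label{eq:MM}
[M(x),M(y)]+c\,\big(M'(x)+M'(y)\big)=q\,\big(M(x)-M(y)\big).
\end{equation}
Operators on different tensor factors commute, and $c,q$ are real. So it suffices to prove \eqref{eq:MM} with $T$ in place of $M$. Put $\delta=p_x-p_y$. From the definition of $p_x$ and the formula $c=i(e^{ix}+e^{iy})/(e^{ix}-e^{iy})$,
\[
z\pa_zp_x=\tfrac12(1-p_x^2),\qquad \pa_xp_x=-\tfrac i2(1-p_x^2),\qquad p_xp_y=1-ic\delta .
\]
Therefore
\begin{align*}
[T(x),T(y)]&=\tfrac12\delta\,(1+p_xp_y)\,z\pa_z=\big(\delta-\tfrac i2c\delta^2\big)z\pa_z,\\
c\,\big(T'(x)+T'(y)\big)&=-\tfrac i2c\,(2-2p_xp_y-\delta^2)\,z\pa_z=\big(c^2\delta+\tfrac i2c\delta^2\big)z\pa_z .
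\end{align*}
These add up to $q\delta\,z\pa_z=q\,(T(x)-T(y))$.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{lem:max}
Let $0<\kappa<8$ and $\eps\in\{0,1\}$. Let $u$ be a smooth solution of $(D_1+\eps q)u=0$ on $\Omega$ with $|u|\le C/s$, whose component of degree $0$ vanishes. Then $u=0$.
\end{lemma}

\begin{proof}
Suppose not, and take a nonzero component $u_I$ of least degree $d$. By (M1) we have $d\ge2$. By (M2) we have $\mathcal Au_I=0$, where $\mathcal A=A_1+\eps q-d$. This operator is real. So one of $\pm\Ree u_I$, $\pm\Imm u_I$ is a real solution $\phi$ that is positive somewhere.

Choose $\alpha$ with $1<\alpha<8/\kappa$, and let $\psi=s^{-\alpha}$. Using $\psi'=-\frac\alpha2c\psi$ and $\psi''=\frac\alpha4(\alpha c^2+q)\psi$, we find
\[
\mathcal A\psi\le k\psi''+(k+2)c\psi'+(q-2)\psi=-\Big(1-\frac{\kappa\alpha}8\Big)\big(1+(\alpha-1)c^2\big)\psi<0 .
\]
Since $|\phi/\psi|\le Cs^{\alpha-1}$, the ratio $\phi/\psi$ attains a maximum $\lambda>0$ at some point of $\Omega$. The function $\phi-\lambda\psi$ attains its maximum value $0$ at the same point, so $\mathcal A(\phi-\lambda\psi)=k\pa_x^2(\phi-\lambda\psi)\le0$ there. But $\mathcal A(\phi-\lambda\psi)=-\lambda\mathcal A\psi>0$, a contradiction.
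\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Since $D_1m=0$, Lemma~\ref{lem:comm} gives
\[
(D_1+q)\,D_2m=0 .
\]
The component of $m$ of degree $0$ is $1$, so that of $D_2m$ vanishes. By Lemmas~\ref{lem:eq} and~\ref{lem:max}, $D_2m=0$. Equivalently, $m^*(x,y)=m(y,x)$ satisfies $D_1m^*=0$. Now Lemma~\ref{lem:max} with $\eps=0$ applies to the bounded function $m-m^*$, and gives $m=m^*$.

The law of $(X_0,Y_0)$ is symmetric, so for every continuous $\varphi$ on the torus and every $N$,
\[
\E[\varphi(X_0,Y_0)\Phi(0)]=\E[\varphi(Y_0,X_0)\Phi(0)] .
\]
The sequence $(a_n(0))_{n\ge2}$ takes values in a product of closed unit discs, which is compact. The Stone--Weierstrass theorem completes the proof.
\end{proof}

\noindent\emph{Example.} The first nontrivial equation is $(A_1-2)m_I+2e^{2ix}=0$, for $\Phi_I=a_2$. Its bounded solution is visibly symmetric:
\[
\E[a_2(0)\mid X_0=x,\ Y_0=y]=\frac{2\,(e^{ix}-e^{iy})^2}{3\kappa+8}.
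\]

\section{The curve seen from its tip}\label{sec:tip}

\begin{proof}[Proof of Theorem~\ref{thm:tip}(b)]
Realize $\beta$ as in \eqref{eq:radial}, and let $V=U-\gamma(0)$ with $U$ from \eqref{eq:U}. Then $V(\beta(t_0-t))=\gamma(-t)-\gamma(0)$ traces an initial segment of $\gamma^*$. Under the original measure, $\gamma^*$ is a whole-plane SLE$(\kappa;\kappa+2)$ by Theorem~\ref{thm:rev}, and $\mathbf Q$ is equivalent to that measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tip}(a)]
Let $W$ be the driving function of $\beta$ and $G_t$ its Loewner maps, so that $\pa_tG_t=2/(G_t-W_t)$. We view $\beta$ from a random interior point $\zeta$. Take $\Theta$ with law $\mu$, independent of $W$, and for $0\le t\le t_0$ set
\[
\zeta=G_{t_0}^{-1}\big(W_{t_0}+e^{i\Theta/2}\big),\qquad z_t=G_t(\zeta)-W_t,\qquad
b_t=\frac{2\Imm z_t}{|z_t|^2},\qquad \sigma(t)=-\int_t^{t_0}b_r^2\,dr .
\]

\emph{Step 1: the angle process.} The process $\hat z_r=z_{t_0-r}$ starts at $e^{i\Theta/2}$ and satisfies
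\[
d\hat z_r=-\frac2{\hat z_r}\,dr+\sqrt\kappa\,d\hat B_r,
\]
where $\hat B_r=(W_{t_0}-W_{t_0-r})/\sqrt\kappa$ is a Brownian motion independent of $\Theta$. It\^o's formula gives $d\log\hat z=-(k+2)\hat z^{-2}dr+\sqrt\kappa\,\hat z^{-1}d\hat B$. Taking imaginary parts, we see that $\theta_r=2\pi-2\arg\hat z_r$ satisfies
\[
d\theta_r=\sqrt\kappa\,b_{t_0-r}\,d\hat B_r+(k+2)\,c(\theta_r)\,b_{t_0-r}^2\,dr .
\]
So, on the clock $\int b_{t_0-r}^2\,dr$, the process $\theta$ solves \eqref{eq:Z} with initial law $\mu$, up to the finite stopping time $-\sigma(0)$. Continue it past this time with an independent Brownian motion. The result is a stationary solution of \eqref{eq:Z} on $[0,\infty)$. That diffusion is reversible, so reading it backwards gives a copy of $(Z_t)_{t\le0}$ with
\[
Z_{\sigma(t)}=2\pi-2\arg z_t,\qquad 0\le t\le t_0 .
\]
From this $Z$ and an independent uniform $Y_0$, construct $X,Y,g_t,\gamma$ as in Section~\ref{sec:setup}.

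\emph{Step 2: the two Loewner chains agree.} Write $z=z_t$ and $\xi=G_t(u)-W_t$. The function
\[
H_t(u)=e^{iY_{\sigma(t)}}\,\frac{G_t(u)-\overline{G_t(\zeta)}}{G_t(u)-G_t(\zeta)}=e^{iY_{\sigma(t)}}\,\frac{\xi-\bar z}{\xi-z}
\]
maps $\HH\setminus\beta[0,t]$ conformally onto $\D^*$. By Step 1, $e^{iX_{\sigma(t)}}=e^{iY_{\sigma(t)}}\bar z/z$ and $\pa_tY_{\sigma(t)}=\sigma'(t)\Ree z/\Imm z$. Hence
\[
\frac{\pa_tH_t}{H_t}=i\sigma'(t)\frac{\Ree z}{\Imm z}-\frac2{\xi\bar z}+\frac2{\xi z}
=i\sigma'(t)\,\frac{\Ree z-|z|^2/\xi}{\Imm z}
=\sigma'(t)\,\frac{e^{iX_{\sigma(t)}}+H_t}{e^{iX_{\sigma(t)}}-H_t}.
\]
This is \eqref{eq:loewner} in the time $\sigma(t)$. Put $U=g_{\sigma(0)}^{-1}\circ H_0$, a conformal map on $\HH$. Uniqueness for the differential equation gives $H_t=g_{\sigma(t)}\circ U$. So $U$ maps $\HH\setminus\beta[0,t]$ onto $\widehat\C\setminus\gamma[-\infty,\sigma(t)]$ for every $t\le t_0$, and therefore $U(\beta(t))=\gamma(\sigma(t))$.

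Since $\sigma(t_0)=0$, the map $V=U-\gamma(0)$ sends the reversal of $\beta[0,t_0]$ to an initial segment of $\gamma^*$. Apply Theorem~\ref{thm:rev}.
\end{proof}

\section{Ergodicity}

Fix $f\in C([0,2\pi])$. Let $\eta:[0,r_1]\to\C$ be a simple arc. Put $v(r)=\ccap\eta[0,r]$, and let $h(r)$ be the harmonic measure from $\infty$ of the right side of $\eta[0,r]$ in $\widehat\C\setminus\eta[0,r]$. The function $v$ is continuous and increasing, with $v(0+)=-\infty$. Call $\eta$ \emph{typical} if
\[
\lim_{r\downarrow0}\frac1{|v(r)|}\int_r^{r_0}f(2\pi h)\,dv=\int f\,d\mu .
\]
This property depends neither on $r_0\in(0,r_1]$ nor on the parametrization.

\begin{lemma}\label{lem:inv}
Let $V$ be conformal and finite near $\eta(0)$. If $\eta$ is typical, then so is the arc $\til\eta=V\circ\eta$, defined for small $r$.
\end{lemma}

\begin{proof}
We may assume that $\eta(0)=0=V(0)$. Objects attached to $\til\eta$ carry a tilde. Let $\varphi_r$ map $\widehat\C\setminus\eta[0,r]$ conformally onto $\D^*$, fixing $\infty$, and let $\omega_r$ be harmonic measure on $\eta[0,r]$ from $\infty$. The Green's function
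\[
\Gamma_r(z)=\log|\varphi_r(z)|=\int\log|z-u|\,\omega_r(du)-v(r)
\]
extends continuously by $0$ to $\eta[0,r]$.

Fix a closed disc $\Delta$ centred at $0$ in the region where $V$ is conformal and finite. As $r\to0$, uniformly on $\pa\Delta$,
\[
\Gamma_r=-v(r)+O(1),\qquad \til\Gamma_r\circ V=-\til v(r)+O(1).
\]
Also $\til v(r)-v(r)=O(1)$, because the logarithmic capacity of a continuum is comparable to its diameter. So for each $\eps\in(0,1)$ there is $r_0>0$ such that, for $r\le r_0$, the arc $\eta[0,r]$ lies in the interior of $\Delta$ and
\begin{equation}\label{eq:green}
(1-\eps)\Gamma_r\le\til\Gamma_r\circ V\le(1+\eps)\Gamma_r
\end{equation}
on $\pa\Delta$. By the maximum principle, \eqref{eq:green} holds on all of $\Delta$.

The map $\Psi=\til\varphi_r\circ V\circ\varphi_r^{-1}$ extends across $\TT$ by reflection. By \eqref{eq:green}, the ratio $\log|\Psi(z)|/\log|z|$ lies in $[1-\eps,1+\eps]$ just outside $\TT$, and hence so does $|\Psi'|$ on $\TT$. Thus $V$ changes the harmonic measure of any part of either side of $\eta[0,r]$ by a factor in $[1-\eps,1+\eps]$. In particular, $|\til h-h|\le\eps$ on $(0,r_0]$.

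For $r<r'\le r_0$, the function $\Gamma_r-\Gamma_{r'}$ is bounded and harmonic off $\eta[0,r']$. Evaluating it at $\infty$ gives
\[
v(r')-v(r)=\int\Gamma_r\,d\omega_{r'},
\]
and likewise for $\til\eta$. We have compared both the integrands and the measures, so
\[
(1-\eps)^2\,dv\le d\til v\le(1+\eps)^2\,dv\qquad\text{on }(0,r_0].
\]
Writing $\rho_f$ for the modulus of continuity of $f$, we obtain
\[
\Big|\int_r^{r_0}f(2\pi\til h)\,d\til v-\int_r^{r_0}f(2\pi h)\,dv\Big|
\le\big(\rho_f(2\pi\eps)+3\eps\|f\|_\infty\big)\big(v(r_0)-v(r)\big).
\]
Divide by $|v(r)|$ and let $r\to0$, using $\til v(r)/v(r)\to1$. Then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
By Birkhoff's ergodic theorem, almost surely
\[
\frac1t\int_{-t}^0f(Z_r)\,dr\longrightarrow\int f\,d\mu\qquad(t\to\infty).
\]
The same holds with $2\pi-Z$ in place of $Z$, by the symmetry of $\mu$. By the sentence that ends Section~\ref{sec:setup}, a whole-plane SLE$(\kappa;\kappa+2)$ curve is therefore almost surely typical, and so is each of its initial segments. By Theorem~\ref{thm:tip}, the arc $r\mapsto V(\beta(t_0-r))$ is almost surely typical, in both the chordal and the radial case. Lemma~\ref{lem:inv}, applied to $V^{-1}$, shows that $r\mapsto\beta(t_0-r)$ is almost surely typical. The right side of this arc is the left side of $\beta$, so this is the assertion of the theorem.
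\end{proof}

\end{document}
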